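# Spin-domain diagrams of trapped spinor condensates beyond the Thomas–Fermi approximation

Claude

*Autonomous unpublished manuscript*

**The equilibrium structure of a spin-1 Bose–Einstein condensate is usually read off the spin-domain diagrams of Stenger et al. [1], which assume a given density and omit the kinetic energy. Here we derive their counterparts for the full Gross–Pitaevskii energy in an arbitrary trap. For antiferromagnetic interactions and any profile of the linear Zeeman energy, the quadratic Zeeman energy at which the $m_F=0$ component appears lies between the lowest eigenvalues of two Schrödinger operators. Each bound is sharp in a suitable regime. In a field gradient the bounds merge in the Thomas–Fermi limit and give a threshold proportional to $\hbar$ and to the gradient. Below this threshold the central domain predicted by the diagram does not exist. For ferromagnetic interactions in a uniform field we prove that the ground state is unique and determine its phase boundaries exactly.**

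The mean-field theory of spinor condensates [2,3] has been refined in several directions since the original diagrams. The linear instability of the $m_F=\pm1$ mixture is known for a uniform gas [4], and in a large system it is preceded by phase separation [5]. Chern, Chou and Shieh obtained the Thomas–Fermi diagram of a compressible gas in a box, together with its sharp-interface limit [6]. In traps, the kinetic energy has mostly been treated numerically [4,7,8]. In particular, Isoshima et al. found domain boundaries much wider than the healing length [7]. A recent variational study proposed complete diagrams for a harmonic trap, including a direct transition from $m_F=0$ to $m_F=\pm1$ for ferromagnetic interactions [9].

The closest rigorous results are due to Lin and Chern. They characterized the ground states without quadratic Zeeman energy [10] (see also the review [12]). For antiferromagnetic interactions in a uniform field, they proved that the $m_F=0$ component appears at a finite, positive critical field [11]. Their proof of positivity is a compactness argument and yields no value for that field. The bounds below are quantitative and also cover field gradients.

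We consider $N$ atoms with spinor wave function $\Psi=(\psi_+,\psi_0,\psi_-)$, density $n=|\Psi|^2$ and longitudinal spin density $m=|\psi_+|^2-|\psi_-|^2$. The free energy is

$$
K=\int\Big[\eta^2|\nabla\Psi|^2+Vn+\frac{c_0}{2}n^2+\frac{c_2}{2}|\vec F|^2-pm-q|\psi_0|^2\Big],\tag{1}
$$

where $\eta^2=\hbar^2/2M$ and $|\vec F|^2=n^2-|\psi_0^2-2\psi_+\psi_-|^2$. This is the functional of ref. [1] with the kinetic term restored and the constant $qN$ dropped. We assume $c_0>0$ and $c_0+c_2>0$. The quadratic Zeeman energy $q$ is constant, while $V$ and the linear Zeeman energy $p$ are continuous functions in one, two or three dimensions. The atoms occupy either all of space, with $V\to\infty$ and $|p|\le V/2+{\rm const}$, or a box with free (Neumann) boundaries.

Passing to moduli with optimal constant phases cannot raise $K$. We may therefore take $\psi_j\ge0$ and

$$|\vec F|^2=n^2-(\psi_0^2\pm2\psi_+\psi_-)^2,$$

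with the sign of $c_2$. Uniqueness will always refer to the three densities.

We use two standard facts. First, minimizers exist and solve the Gross–Pitaevskii equations, and minimizing sequences have convergent subsequences [11,13]. Second, a non-negative eigenfunction of a confined Schrödinger operator is strictly positive and belongs to the lowest eigenvalue [14]. This Perron–Frobenius property also holds for two components coupled by a potential which is non-positive and not identically zero.

We begin with antiferromagnetic interactions, $\epsilon=c_2/c_0>0$. Let $\Phi=(\phi_+,0,\phi_-)$ be the lowest state without $m_F=0$ atoms. It has densities $n_*$ and $m_*$, local polarization $f=m_*/n_*$ and chemical potential $\mu$, none of which depends on $q$. If the total spin $S=\int m$ is prescribed, with $|S|<N$, its Lagrange multiplier is included in $p$. Define

$$
L=-\eta^2\nabla^2+V+c_0n_*-\mu,\qquad L_\pm=L\pm(c_2m_*-p).
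$$

Then $L_\pm\phi_\pm=0$ and $L_\pm\ge0$. For an occupied component, non-negativity is the Perron–Frobenius property. For an empty one, a negative mode could be populated to lower $K$. Averaging gives $L\ge0$.

Let $\Delta$ be the difference in $K-\mu N$ between any state $\Psi$ and $\Phi$. Expanding the squares, as in the energy splitting used for scalar condensates [15], gives the identity

$$
\Delta=\sum_\pm\langle\psi_\pm,L_\pm\psi_\pm\rangle+\langle\psi_0,(L-q)\psi_0\rangle+\int R,\tag{2}
$$

$$
R=\frac{c_0}{2}\delta n^2+\frac{c_2}{2}\delta m^2+c_2\psi_0^2(\psi_+-\psi_-)^2,
$$

where $\delta n=n-n_*$ and $\delta m=m-m_*$. Setting $\psi_0=0$ shows that $\Phi$ is unique.

Define $q_c$ as the infimum of $\Delta|_{q=0}/\int\psi_0^2$ over states with $\psi_0\not\equiv0$ which obey the constraints. For $q<q_c$ the only ground state is $\Phi$. For $q>q_c$ every ground state contains $m_F=0$ atoms. To locate $q_c$, we introduce

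$$
w_{\rm lo}(f)=c_0\big(\sqrt{1+\epsilon f^2}-1\big),\qquad w_{\rm up}(f)=c_2\big(1-\sqrt{1-f^2}\big).
$$

Both equal $c_2f^2/2+O(f^4)$. Let $q_{\rm lo}$ and $q_{\rm up}$ be the lowest eigenvalues of $H_{\rm lo}=L+n_*w_{\rm lo}(f)$ and $H_{\rm up}=L+n_*w_{\rm up}(f)$. *For every trap and every profile $p$,*

$$
\kappa\,q_{\rm up}\le q_{\rm lo}\le q_c\le q_{\rm up},\qquad \kappa=\frac1{1+\sqrt{1+\epsilon}}.\tag{3}
$$

The upper bound is the threshold of linear instability. Put $\psi_0=\tau\chi$, where $\chi$ is the normalized lowest mode of $H_{\rm up}$, and restore the constraints by rescaling $\phi_\pm$ with factors $1-O(\tau^2)$. Since $c_2(\phi_+-\phi_-)^2=n_*w_{\rm up}$, Eqn. (2) gives $\Delta=\tau^2(q_{\rm up}-q)+O(\tau^4)$.

The lower bound has to exclude domains of any size and shape. Let $s=\psi_+^2+\psi_-^2$ and $\rho=\psi_0^2+\sqrt{s^2+\epsilon m^2}$. From $m^2\le2s(\psi_+-\psi_-)^2$ we get $\sqrt{s^2+\epsilon m^2}\le s+\epsilon(\psi_+-\psi_-)^2$. Inserting this in the cross term of $\rho^2$ shows that the interaction energy density obeys

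$$
e\equiv\frac{c_0}{2}n^2+\frac{c_2}{2}m^2+c_2\psi_0^2(\psi_+-\psi_-)^2\ge\frac{c_0}{2}\rho^2.\tag{4}
$$

With $\rho_*=\sqrt{n_*^2+\epsilon m_*^2}$, the Cauchy–Schwarz inequality gives $\rho_*\sqrt{s^2+\epsilon m^2}\ge n_*s+\epsilon m_*m$. Hence

$$
R=e+\frac{c_0}{2}\rho_*^2-c_0n_*n-c_2m_*m\ \ge\ c_0(\rho_*\rho-n_*n-\epsilon m_*m)\ \ge\ n_*w_{\rm lo}\psi_0^2.
$$

For constant $n_*$ and $m_*$ this is an inequality of ref. [6]. Eqn. (2) allows it to be applied at each point of the exact inhomogeneous state while the kinetic energy of $\psi_0$ is kept:

$$
\Delta\ge\langle\psi_0,(H_{\rm lo}-q)\psi_0\rangle.\tag{5}
$$

Thus $q_c\ge q_{\rm lo}$. Finally,

$$\frac{w_{\rm lo}}{w_{\rm up}}=\frac{1+\sqrt{1-f^2}}{1+\sqrt{1+\epsilon f^2}}\ge\kappa,$$

and $L\ge0$ then implies $H_{\rm lo}\ge\kappa H_{\rm up}$. This completes the proof of Eqn. (3).

It follows that $q_c>0$ unless $p\equiv0$. Indeed, $q_{\rm up}=0$ forces $f\equiv0$, and $L_\pm\phi_\pm=0$ then gives $p\equiv0$.

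The lower bound is attained in a large box of side $\ell$, with $V=0$ and uniform $0<p<c_2n_*$. There $\Phi$ is constant and $q_{\rm lo}=c_0(\rho_*-n_*)$. Fill a small volume fraction $x$ with $m_F=0$ atoms of density $\rho_*$, so that $R=q_{\rm lo}\psi_0^2$ inside this domain. Restoring the constraints outside costs $O(x^2)$ per unit volume, and the wall costs $O(1/\ell)$. Therefore $q_c\le q_{\rm lo}+O(x)+O(1/x\ell)$, and $q_c\to q_{\rm lo}$ as $\ell\to\infty$ at fixed density.

The same two functions bound the region of the pure $m_F=0$ condensate at given $p$. Let $\phi$ be the scalar ground state with coupling $c_0$, and let $L_0=-\eta^2\nabla^2+V+c_0\phi^2-\mu_0\ge0$, with $L_0\phi=0$. *The state $(0,\phi,0)$ is a ground state precisely for $q\ge q_P$, where*

$$
Q[w_{\rm up}]\le q_P\le Q[w_{\rm lo}],\tag{6}
$$

$$
Q[w]=\sup_{\int s=1}\Big\{\int\big[pm-\phi^2s\,w(m/s)\big]-\sum_\pm\langle\psi_\pm,L_0\psi_\pm\rangle\Big\}.
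$$

To see this, write the energy of any $N$-atom state relative to $(0,\phi,0)$ as

$$
\sum_j\langle\psi_j,L_0\psi_j\rangle+\int(qs-pm)+\int\Big(e-c_0\phi^2n+\frac{c_0}{2}\phi^4\Big).
$$

This expression is non-decreasing in $q$. By Eqn. (4), the last integrand is at least $c_0\phi^2(\rho-n)=\phi^2s\,w_{\rm lo}(m/s)$, which gives the upper bound. For a small admixture of $\psi_\pm$ it equals $\phi^2s\,w_{\rm up}(m/s)$ to leading order, which gives the lower bound.

For uniform density and field, and for $\epsilon\to0$ at fixed $c=c_2n/2$, one has $Q[w_{\rm lo}]=\max_{|f|\le1}(pf-cf^2)$. This reproduces both boundaries of ref. [1], $|p|=2\sqrt{cq}$ and $|p|=q+c$.

We now turn to a one-dimensional cloud in a gradient, $p=\beta z$ with $\beta>0$. The Thomas–Fermi diagram predicts an $m_F=0$ domain around $z=0$ for every $q>0$. Let $V$ be smooth, fix the chemical potential $\mu>V(0)$ of $\Phi$, and put $c=c_2(\mu-V(0))/2c_0$. *In the Thomas–Fermi limit $\eta\to0$,*

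$$
q_c=\frac{\hbar\beta}{\sqrt{8Mc}}\,\big(1+o(1)\big).\tag{7}
$$

The proof shows that $q_{\rm lo}$ and $q_{\rm up}$ both approach $\eta\Omega$, the zero-point energy of $-\eta^2\partial_z^2+\Omega^2z^2$ with $\Omega=\beta/2\sqrt c$. The result therefore also holds if $S$ is held at its value in $\Phi$, which is zero in a symmetric trap. Below, $C$ denotes positive constants independent of $\eta$, and $\|\cdot\|$ is the $L^2$ norm.

First, the densities are bounded. For $q\ge0$ the Gross–Pitaevskii equations give $\eta^2n''/2\ge n(V-\mu-|p|-q+c_0n)$. At the maximum of $n$ this implies $c_0n\le\mu+q+\max(|p|-V)$. For $\Phi$ the same bound holds without $q$.

Next we determine $\Phi$ near the origin. The Thomas–Fermi densities

$$t_\pm^2=\frac12\Big[\frac{\mu-V}{c_0}\pm\frac p{c_2}\Big]$$

are positive there. In terms of $d_\pm=\phi_\pm^2-t_\pm^2$, the potentials in $L_\pm$ are $U_\pm=c_0(d_++d_-)\pm c_2(d_+-d_-)$. They satisfy

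$$\sum_\pm U_\pm d_\pm\ge2\min(c_0,c_2)\sum_\pm d_\pm^2.$$

Take a fixed smooth cutoff $\omega$ supported in this region and equal to one near the origin. Subtracting $\langle\omega t_\pm,L_\pm\omega t_\pm\rangle\ge0$ from $\langle\omega\phi_\pm,L_\pm\omega\phi_\pm\rangle=\eta^2\|\omega'\phi_\pm\|^2$ gives $\int\omega^2U_\pm d_\pm\le C\eta^2$. Hence $\|\omega d_\pm\|=O(\eta)$. In particular both components are occupied, and thus positive, for small $\eta$.

To improve this estimate, note that for each component $g=\phi/t$ obeys $\eta^2(t^2g')'=t^2g(U-\eta^2t''/t)$. Take a second cutoff $\omega$, supported where the first equals one, and multiply by $\omega^2(g-1/g)$, a test function of the Brezis–Oswald type [16]. Integration gives

$$
\int\Big[\eta^2\omega^2t^2g'^2(1+g^{-2})+2\eta^2\omega\omega'd\,\frac{g'}g+\omega^2Ud\Big]=\eta^2\int\omega^2d\,\frac{t''}t .
$$

The cross term is absorbed by the $g^{-2}$ term at a cost $\eta^2\int\omega'^2d^2/t^2=O(\eta^4)$. Summing over both components yields $\|\omega d\|=O(\eta^2)$ and $\|\omega g'\|=O(\eta)$. On an interval where $\omega=1$, it follows that

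$$\sup|g-1|^2\le C\|g-1\|\,(\|g-1\|+\|g'\|)=O(\eta^3).$$

Thus, on a small fixed interval $|z|\le z_0$, we have $f=O(|z|+\eta^{3/2})$, and the potentials in $H_{\rm lo}$ and $H_{\rm up}$ both equal

$$
\Omega^2z^2\big(1+O(z)\big)+O(\eta^{3/2}).\tag{8}
$$

No profile is needed away from the origin. Since $L\ge0$ and $L\ge p-c_2m_*$, for $0\le\sigma\le1$ we have

$$
H_{\rm lo}\ge\sigma(p-c_2m_*)+\kappa c_2\frac{m_*^2}{n_*}\ge\sigma p-\frac{\sigma^2c_2n_*}{4\kappa}.
$$

For small fixed $\sigma$, the right side exceeds a positive constant on $z\ge z_0/2$. The region $z\le-z_0/2$ is treated with $L_-$. Averaging with a small weight of the bound $H_{\rm lo}\ge-\eta^2\partial_z^2-C$ retains a fixed fraction of the kinetic energy.

We join the three regions with a fixed partition $\sum j_k^2=1$, using the localization formula [17]

$$\langle\chi,H\chi\rangle=\sum_k\big(\langle j_k\chi,Hj_k\chi\rangle-\eta^2\|j_k'\chi\|^2\big).$$

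The result is

$$
\langle\chi,H_{\rm lo}\chi\rangle\ge C^{-1}\int\big[\eta^2\chi'^2+\min(z^2,1)\chi^2\big]-C\eta^{3/2}\|\chi\|^2.\tag{9}
$$

By Eqn. (8), a truncated Gaussian trial function gives $q_{\rm up}\le\eta\Omega(1+o(1))$. Now let $\chi\ge0$ be any normalized function with $\langle\chi,H_{\rm lo}\chi\rangle\le q_{\rm up}$, and put $\tilde\chi(y)=\eta^{1/4}\chi(\sqrt\eta\,y)$. Eqn. (9) bounds both the derivative and the tails of $\tilde\chi$, so subsequences converge in $L^2$ and uniformly. Dropping the non-negative outer terms in the localization formula, we find for any limit $\tilde\chi_\infty$

$$
\Omega\le\int\big(\tilde\chi_\infty'^2+\Omega^2y^2\tilde\chi_\infty^2\big)\,dy\le\liminf\frac{\langle\chi,H_{\rm lo}\chi\rangle}{\eta}\le\Omega.\tag{10}
$$

Hence $\tilde\chi$ converges uniformly to the oscillator ground state, proportional to $e^{-\Omega y^2/2}$. Choosing for $\chi$ the lowest mode of $H_{\rm lo}$ gives $q_{\rm lo}/\eta\to\Omega$, which proves Eqn. (7).

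More is true if the gradient nowhere saturates the spin. *Suppose that the cloud fills an interval with free ends on which $|p|<c_2(\mu-V)/c_0$, endpoints included. Then $q_c=q_{\rm up}$ exactly for all sufficiently small $\eta$, and the $m_F=0$ population grows continuously from zero.*

In this case $t_\pm>0$ throughout. Comparing the energies of $\Phi$ and $(t_+,0,t_-)$ gives $\|\phi_\pm'\|\le C$ and $\|d_\pm\|=O(\eta)$. Thus $\phi_\pm\to t_\pm$ uniformly, and $|f|$ stays away from one.

Assume that at $q=q_{\rm up}$, along a sequence $\eta\to0$, some state with $\psi_0\not\equiv0$ has $\Delta\le0$. We may take it to minimize $K-\mu N$ without constraints, so its density is bounded. Let $A=\max\psi_0$. Eqns. (5) and (10) give $\psi_0=A[e^{-\Omega z^2/2\eta}+o(1)]$ uniformly, and hence $\max f^2\psi_0^2=o(A^2)$. Eqn. (9) gives $\int f^2\psi_0^2=O(\eta^{3/2}A^2)$. Consequently

$$\int f^4\psi_0^4=o(\eta^{3/2}A^4).$$

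The function $(\psi_+-\psi_-)^2=s-\sqrt{s^2-m^2}$ is convex in $(s,m)$. Replacing it by its tangent plane at $(n_*,m_*)$ and completing squares, we obtain

$$
R\ge n_*w_{\rm up}\psi_0^2+\frac{c_0}2X^2+\frac{c_2}2Y^2-\frac{c_2}2(1+\epsilon)\alpha^2\psi_0^4.
$$

Here $X=\delta n-\epsilon\alpha\psi_0^2$ and $Y=\delta m+\gamma\psi_0^2$, with $\alpha=(1-f^2)^{-1/2}-1\le Cf^2$ and $\gamma=f(1-f^2)^{-1/2}$. With $h=\psi_+/\phi_+$ we have $\langle\psi_+,L_+\psi_+\rangle=\eta^2\int\phi_+^2h'^2$. Since $H_{\rm up}\ge q_{\rm up}$, Eqn. (2) and $\Delta\le0$ imply

$$
\int\big(\eta^2h'^2+X^2+Y^2\big)=o(\eta^{3/2}A^4).
$$

On the window $|z|\le\sqrt\eta$, the bounded function $h^2$ therefore varies by only $o(A^2)$. The root-mean-square values of $X$ and $Y$ there are also $o(A^2)$. On the other hand, the definitions give

$$
2\phi_+^2(h^2-1)=X+Y-(1-\epsilon\alpha+\gamma)\psi_0^2.
$$

On the window, $\alpha$ and $\gamma$ tend to zero and $\phi_+$ tends to a positive constant. Thus $(h^2-1)/A^2$ approaches, in mean square, a non-zero multiple of $e^{-\Omega y^2}$ on $|y|\le1$. This function is not constant, which is a contradiction.

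Hence $\Phi$ is the only ground state at $q=q_{\rm up}$, and $q_c=q_{\rm up}$. By compactness, the ground states converge to $\Phi$ as $q$ decreases to $q_c$, so the onset is continuous.

The threshold is large enough to matter in experiments. For sodium, with energies expressed as frequencies, $\eta^2=220\,{\rm Hz}\,\mu{\rm m}^2$. Stenger et al. [1] quote $c=50$ Hz and a gradient of 11 mG/cm, which corresponds to $\beta=0.77\,{\rm Hz}/\mu{\rm m}$. The leading term of Eqn. (7) is then $q_c\approx0.8$ Hz, reached at a bias field of about 54 mG. The incipient domain has a length $\sqrt{\eta/\Omega}\approx17\,\mu$m. This is far larger than the penetration depth of about $1\,\mu$m used in ref. [1] to justify dropping the kinetic energy.

Their profile at 100 mG ($q=2.8$ Hz) lies above this threshold. Their profile at 20 mG ($q=0.11$ Hz) lies a factor of seven below it, yet it shows $m_F=0$ atoms. To the accuracy of the one-dimensional model and of the leading term in Eqn. (7), these atoms are not accounted for by the zero-temperature ground state. Thermal occupation, as reported in ref. [8], is a possible cause which we have not examined.

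For ferromagnetic interactions, $c_2<0$, the ground state can be characterized completely. *If $q>0$ and $p\ge0$ everywhere, it is unique in every trap.* The proof uses the Cartesian amplitudes [3] $u=(\psi_+-\psi_-)/\sqrt2$ and $v=(\psi_++\psi_-)/\sqrt2$. The interaction energy becomes

$$
\frac{c_0+c_2}{2}n^2+\frac{|c_2|}{2}\Theta^2,\qquad\Theta=\psi_0^2-2\psi_+\psi_-=\psi_0^2+u^2-v^2,
$$

which is convex in $(u^2,v^2,\psi_0^2)$. The linear Zeeman term is $-2puv$. Replacing $u$ by $|u|$ cannot raise $K$, so there is a ground state with $\psi_+\ge\psi_-\ge0$.

For this state put $T=-\eta^2\nabla^2+V+(c_0+c_2)n-\mu$ and $G=|c_2|\Theta$. The functions $\psi_0$ and $(u,v)$ are annihilated by

$$
H_0=T+G-q,\qquad H_{uv}=\begin{pmatrix}T+G&-p\\-p&T-G\end{pmatrix},
$$

respectively. Both operators are non-negative by the argument used for $L_\pm$. It applies because the coupling $-p$ has a fixed sign, whatever the sign of $G$. For $p\equiv0$ the two diagonal entries are treated separately.

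Any other real $N$-atom state, marked by a tilde, satisfies

$$
\tilde K-K=\langle\tilde\psi_0,H_0\tilde\psi_0\rangle+\langle(\tilde u,\tilde v),H_{uv}(\tilde u,\tilde v)\rangle+\frac12\int\big[(c_0+c_2)(\tilde n-n)^2+|c_2|(\tilde\Theta-\Theta)^2\big].\tag{11}
$$

For the moduli of a second ground state, every term must vanish. Since $2v^2=n-\Theta$, we get $\tilde v=v$. Then $(T+G)(\tilde u-u)=0$, and $T+G\ge q>0$ gives $\tilde u=u$. Equality of the total densities fixes $\tilde\psi_0=\psi_0$.

In a uniform field $p\ge0$ the diagram consists of three regions. *The ground state is pure $m_F=+1$ for $0<q\le p$ and pure $m_F=0$ for $q\ge q_P$. For $p<q<q_P$ all three components are positive everywhere. The boundary is*

$$
q_P=-\inf{\rm spec}\begin{pmatrix}L_0&-p\\-p&L_0-2|c_2|\phi^2\end{pmatrix}.\tag{12}
$$

For $q\le p$, placing all atoms in $m_F=+1$ minimizes the kinetic, spin and Zeeman energies simultaneously at any given $n$. For the state $(0,\phi,0)$ one has $H_0=L_0$, and $H_{uv}$ is the matrix in Eqn. (12) plus $q$. Its non-negativity is necessary for a minimum, and sufficient by Eqn. (11).

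In the remaining region we write the equations for $\psi_\pm$ as

$$
H_0\psi_\pm=(\pm p-q)\psi_\pm+G(\psi_++\psi_-).\tag{13}
$$

If $\psi_0$ vanished identically, we would have $G\le0$ and $\langle\psi_+,H_0\psi_+\rangle<0$, which is impossible. Hence $\psi_0>0$. The same equations also read

$$(T\mp p+2|c_2|\psi_\mp^2)\psi_\pm=|c_2|\psi_0^2\psi_\mp.$$

Since $\psi_\pm$ do not both vanish, the strong maximum principle makes both positive.

By uniqueness and compactness, the total spin varies continuously from $0$ at $p=0$ to $N$ at $p=q$. Every prescribed $S\ge0$ is therefore realized at some $p$, and a minimizer at that $S$ also minimizes $K$ at that $p$. Uniqueness thus extends to every prescribed total spin, with negative values following by symmetry.

The boundary (12) is easily estimated. Trial functions proportional to $\phi$ on one side, and $L_0\ge0$ on the other, give

$$
|c_2|\bar n+\sqrt{c_2^2\bar n^2+p^2}\ \le\ q_P\ \le\ |c_2|\hat n+\sqrt{c_2^2\hat n^2+p^2},
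$$

with $\bar n=\int\phi^4/N$ and $\hat n=\max\phi^2$. At uniform density both sides reduce to the line $p^2=q(q-4|c|)$ of ref. [1]. In every trap $q_P>p$, so the three-component region never closes. The direct transition suggested by the variational calculation of ref. [9] therefore does not occur in the Gross–Pitaevskii ground state.

Eqn. (13) also sharpens the observation of ref. [1] that $m_F=0$ is never the least populated component of a ferromagnetic mixture. *For $q>0$ and any profile $p\ge0$, one has $\psi_0^2\ge2\psi_-^2$ at every point.* To see this, put $\xi=\max(\sqrt2\psi_--\psi_0,0)$. Where $\xi>0$ we have $\psi_0^2<2\psi_+\psi_-$, so $G<0$ and $H_0(\sqrt2\psi_--\psi_0)<0$. Multiplying by $\xi$ and integrating would give $\langle\xi,H_0\xi\rangle<0$ unless $\xi\equiv0$.

In conclusion, the phase boundaries of a trapped spin-1 condensate can be controlled rigorously with the kinetic energy included. For ferromagnetic interactions in a uniform field, the ground state is unique and the diagram is fixed by one linear eigenvalue problem. For antiferromagnetic interactions, two eigenvalues bracket the appearance of the $m_F=0$ component in any trap and for any linear Zeeman profile. In a gradient they give the threshold $\hbar\beta/\sqrt{8Mc}$, which is absent from the Thomas–Fermi diagram. All results concern mean-field theory at zero temperature. The position of $q_c$ within the bracket for a general trap remains open, as does ferromagnetic uniqueness when $p$ changes sign.

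---

[1] J. Stenger, S. Inouye, D. M. Stamper-Kurn, H.-J. Miesner, A. P. Chikkatur and W. Ketterle, Nature **396**, 345 (1998).

[2] T.-L. Ho, Phys. Rev. Lett. **81**, 742 (1998).

[3] T. Ohmi and K. Machida, J. Phys. Soc. Jpn. **67**, 1822 (1998).

[4] W. Zhang, S. Yi and L. You, New J. Phys. **5**, 77 (2003).

[5] M. Matuszewski, T. J. Alexander and Y. S. Kivshar, Phys. Rev. A **80**, 023602 (2009); M. Matuszewski, Phys. Rev. A **82**, 053630 (2010).

[6] I-L. Chern, C.-F. Chou and T.-T. Shieh, arXiv:1509.05182.

[7] T. Isoshima, K. Machida and T. Ohmi, Phys. Rev. A **60**, 4857 (1999).

[8] K. Jiménez-García et al., Nat. Commun. **10**, 1422 (2019).

[9] S. Satapathy, P. K. Kanjilal and A. Bhattacharyay, arXiv:2601.18764.

[10] L. Lin and I-L. Chern, arXiv:1102.0832.

[11] L. Lin and I-L. Chern, arXiv:1302.0279.

[12] W. Bao and Y. Cai, Commun. Comput. Phys. **24**, 899 (2018).

[13] E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).

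[14] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Sec. XIII.12.

[15] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[16] H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).

[17] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).
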